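\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\Bbt}{[\![t]\!]}
\newcommand{\uA}{\underline{A}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Trace}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Flatness of formal curves of Ricci type connections\\
on $T^{2n}$; a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cahen, Gutt, Horowitz and Rawnsley proved that a formal curve of symplectic
connections of Ricci type on $T^{2n}$, $2n\ge4$, issuing from the standard
connection, is flat and is equivalent to a curve of translation invariant
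connections. We derive this theorem from one fact of linear algebra: for a
curvature tensor of Ricci type, the $2$-form $R(\cdot,\cdot\,;Z,Z)$ is
nondegenerate whenever $r(Z,Z)\neq0$. Applied to Fourier coefficients, this
fact gives the invariant normal form. Applied to the normal form, it gives
flatness. No differential identity for the curvature is needed.
\end{abstract}

\section*{Introduction}

In dimension $2n\ge4$ the curvature of a symplectic connection is the sum of a
part $E$, built from the Ricci tensor, and a trace-free part $W$ \cite{V}. The
connection is \textit{of Ricci type} if $W=0$. Such connections are critical
for the variational principle of Bourgeois and Cahen \cite{BC}; see \cite{S}
for a survey.

Let $\omega$ be a translation invariant symplectic form on the torus $T^{2n}$
and let $\n^0$ be the standard flat connection. As in \cite{CGHR}, we assume
$2n\ge4$ throughout. (On a surface the condition $W=0$ is empty, and the
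results below are false.) The purpose of this note is to give a short proof of
the main theorem of Cahen, Gutt, Horowitz and Rawnsley
\cite[Theorem 4.2]{CGHR}.

\begin{introthm}\label{main}
Suppose that $\n^t$ is a formal curve of symplectic connections on
$(T^{2n},\omega)$ which starts at $\n^0$ and satisfies $W^t=0$. Then $R^t=0$,
and some formal curve of symplectomorphisms $\psi_t$ carries $\n^t$ to a formal
curve $\psi_t\cdot\n^t$ of flat, $T^{2n}$-invariant symplectic connections.
\end{introthm}

\noindent We also recover the two consequences drawn in \cite{CGHR}.

\begin{introthm}\label{analytic}
An analytic curve of analytic symplectic connections of Ricci type on
$(T^{2n},\omega)$ which starts at $\n^0$ consists of flat connections.
\end{introthm}

\begin{introthm}\label{moduli}
Up to formal curves of symplectomorphisms, the curves of Theorem~\ref{main} are
classified by the linear maps $A^t\colon\R^{2n}\to t\,\mathfrak{sp}(2n,\R)\Bbt$
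with $A^t(X)Y=A^t(Y)X$ and $A^t(X)A^t(Y)=0$, taken modulo the group $\Gamma$ of
elements of $GL(2n,\Z)$ preserving $\omega$. For the standard form,
$\Gamma=Sp(2n,\Z)$.
\end{introthm}

The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{CGHR}. We keep its outline, which is to make the curve invariant one
order at a time and then show that invariant curves are flat. There, the first
step rests on three differential identities from \cite{CGHR1}, obtained by
prolonging the second Bianchi identity. They involve the Ricci tensor, an
auxiliary $1$-form and an auxiliary function; they are solved in turn at each
order, and three integrations follow. The second step is a sequence of
contractions over dual bases. Here each step is reduced to the remark that a
certain form has rank at most $2$, combined with Lemma~\ref{key}. The auxiliary
fields, their equations and the contractions all disappear.

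Some ingredients have precedents. Identity (\ref{square}) is taken from the
proof of \cite[Proposition 1.4]{CGHR}. The expression $R(X,Y;Z,Z)$ for a
connection of Ricci type is computed by Fox \cite{F} in his study of symplectic
sectional curvature, and the nondegeneracy of such a $2$-form is what Weinstein
\cite{W} calls fatness. The computation in Lemma~\ref{order} is the exactness
of a symbol sequence; elliptic complexes attached to connections of Ricci type
were constructed by Eastwood and Slov\'ak \cite{ES}. No result of these papers
is assumed in our proofs.

The note is arranged as follows. All the linear algebra is in
\S\ref{s:curvature}, and \S\ref{s:formal} fixes the notation for formal curves.
In \S\ref{s:torus} we solve the equation $W^t=0$ at a single order.
Theorems~\ref{main} and~\ref{analytic} are proved in \S\ref{s:recurrence}, and
Theorem~\ref{moduli} in \S\ref{s:eq}.

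\section{Curvature of Ricci Type}\label{s:curvature}

A symplectic connection $\n$ is a torsion-free connection with $\n\omega=0$. We
write $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$ and $R(X,Y;Z,T)=\omega(R(X,Y)Z,T)$. The
Ricci tensor $r(X,Y)=\Tr[Z\mapsto R(X,Z)Y]$ is symmetric. For any symmetric
bilinear form $s$, put
\begin{equation}\label{E}
\begin{split}
E_s(X,Y;Z,T)=\frac{-1}{2(n+1)}\Bigl[\,&2\omega(X,Y)s(Z,T)
 +\omega(X,Z)s(Y,T)+\omega(X,T)s(Y,Z)\\
 &-\omega(Y,Z)s(X,T)-\omega(Y,T)s(X,Z)\Bigr].
\end{split}
\end{equation}
Then $W=R-E_r$, so that Ricci type means $R=E_r$.

In the rest of this section $(V,\omega)$ is a symplectic vector space of
dimension $2n\ge4$ over a field $K$ of characteristic zero, and $s$ is a
symmetric bilinear form on $V$. We shall need $K=\C$ and the field of formal
Laurent series $K=\R(\!(t)\!)$.

\begin{lem}\label{key}
If $s(Z,Z)\ne0$, the $2$-form $E_s(\cdot,\cdot\,;Z,Z)$ is nondegenerate.
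\end{lem}

\begin{proof}
Let $X$ be in its kernel. By (\ref{E}), for all $Y$,
\[
\omega(X,Y)s(Z,Z)+\omega(X,Z)s(Y,Z)+\omega(Z,Y)s(X,Z)=0 .
\]
Taking $Y=Z$ gives $\omega(X,Z)=0$. The equation then says that
$s(Z,Z)X+s(X,Z)Z=0$. Applying $s(\cdot,Z)$ gives $s(X,Z)=0$, and so $X=0$.
\end{proof}

A translation invariant connection $\n^0+B$ has curvature $[B(X),B(Y)]$. The
next statement therefore says that it is flat if it is of Ricci type.

\begin{prop}\label{inv}
Let $B\colon V\to\End V$ be linear, with $\omega(B(X)Y,Z)$ totally symmetric.
If $\omega([B(X),B(Y)]Z,T)=E_s(X,Y;Z,T)$ identically, then $s=0$ and
$B(X)B(Y)=0$ for all $X,Y$.
\end{prop}

\begin{proof}
Write $XY$ for $B(X)Y$. This product is commutative and satisfies
$\omega(XY,Z)=-\omega(Y,XZ)$, so the hypothesis reads
\begin{equation}\label{alg}
E_s(X,Y;Z,T)=\omega(XZ,YT)-\omega(YZ,XT).
\end{equation}
For $T=Z$ the right-hand side is $2\omega(ZX,ZY)$. Hence, by Lemma~\ref{key},
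\begin{equation}\label{invertible}
B(Z)\ \text{is invertible whenever}\ s(Z,Z)\ne0 .
\end{equation}
For $(Z,T)=(X,Y)$ the right-hand side of (\ref{alg}) is
$\omega(X^2,Y^2)=-\omega(B(X^2)Y,Y)$. Evaluating the left-hand side by
(\ref{E}), we get
\begin{equation}\label{square}
\omega(B(X^2)Y,Y)=\tfrac{2}{n+1}\,\omega(X,Y)\,s(X,Y).
\end{equation}
As a quadratic form in $Y$ this is a product of two linear forms. So the
symmetric bilinear form $\omega(B(X^2)\,\cdot,\cdot)$ has rank at most $2<2n$,
and (\ref{invertible}) shows that
\[
s(X^2,X^2)=0\qquad\text{for all } X.
\]
Put $X=Z+\lambda Y$ here. The coefficients of $\lambda$ and $\lambda^2$ give
\[
s(Z^2,ZY)=0,\qquad s(Z^2,Y^2)+2s(ZY,ZY)=0 .
\]
Suppose $s(Z,Z)\neq0$. Then $B(Z)$ is onto, so the first equation gives
$s(Z^2,\cdot)=0$. The second, with $Y$ chosen so that $ZY=Z$, now gives
$s(Z,Z)=0$, a contradiction. Hence $s=0$.

By (\ref{square}), $B(X^2)=0$ for all $X$. Polarising, $B(YZ)=0$, and so
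$B(X)B(Y)Z=B(YZ)X=0$.
\end{proof}

\section{Formal curves and their transformations}\label{s:formal}

We take $T^{2n}=\R^{2n}/(2\pi\Z)^{2n}$ and identify vectors of $\R^{2n}$ with
constant vector fields. Tensor fields are then vector-valued functions, the
invariant ones are the constants, and $\n^0_X$ is the directional derivative
$\del_X$.

\begin{defn}
A \textbf{formal curve of symplectic connections} starting at $\n^0$ is a
series $\n^t=\n^0+A^t$, $A^t=\sum_{k\ge1}t^kA^{(k)}$, in which each
\[
\uA^{(k)}(X,Y,Z):=\omega(A^{(k)}(X)Y,Z)
\]
is a smooth, totally symmetric tensor field. It is \textbf{invariant} if all
the $A^{(k)}$ are constant.
\end{defn}

The formulas of \S\ref{s:curvature} define series $R^t$, $r^t=\sum t^kr^{(k)}$
and $W^t=R^t-E_{r^t}$. For constant $X,Y$,
\begin{equation}\label{R}
R^t(X,Y)=\del_XA^t(Y)-\del_YA^t(X)+[A^t(X),A^t(Y)].
\end{equation}

\begin{defn}
A \textbf{formal curve of symplectomorphisms} is an $\R\Bbt$-linear
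automorphism $\psi_t$ of the Poisson algebra $C^\infty(T^{2n})\Bbt$.
\end{defn}

An example is $\exp(t^kX)$, where $k\ge1$ and $X$ is a symplectic vector field.
The group of such curves acts on formal vector fields by
$\psi_t\cdot Y=\psi_t\circ Y\circ\psi_t^{-1}$, and on connections by
\[
(\psi_t\cdot\n^t)_YZ=\psi_t\cdot\bigl(\n^t_{\psi_t^{-1}\cdot Y}\,
\psi_t^{-1}\cdot Z\bigr).
\]
The action respects brackets, multiplication by functions and $\omega$. It
therefore sends symplectic connections to symplectic connections and transports
$R^t$ and $r^t$. In particular it preserves each of the conditions $W^t=0$ and
$R^t=0$.

If $\psi_t=\id+t^kX+O(t^{k+1})$ with $k\ge1$, then
$\psi_t\cdot Y=Y+t^k[X,Y]+O(t^{k+1})$. For constant $Y,Z$ we have $\n^0Z=0$ and
$[X,Z]=-\del_ZX$, and hence
\begin{equation}\label{action}
(\psi_t\cdot\n^t)_YZ=\n^t_YZ+t^k\,\del_Y\del_ZX+O(t^{k+1}).
\end{equation}
Let $X_f$ be the Hamiltonian field defined by $i(X_f)\omega=df$. Then
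$\omega(\del_Y\del_ZX_f,T)=\del_Y\del_Z\del_Tf$. Thus $\exp(t^kX_f)$ leaves the
terms of order less than $k$ unchanged, and adds $\del^3f$ to $\uA^{(k)}$.

\section{The Ricci Type Condition on the Torus}\label{s:torus}

\begin{lem}\label{order}
Let $k\ge1$. If $W^t=0$ and $A^{(l)}$ is constant for all $l<k$, then
$\uA^{(k)}-\del^3U$ is constant for some smooth real function $U$ on $T^{2n}$.
\end{lem}

\begin{proof}
Expand $\uA^{(k)}=\sum a_\xi e^{i\xi(x)}$ and $r^{(k)}=\sum s_\xi e^{i\xi(x)}$,
where $\xi\in\Z^{2n}$ is viewed as a linear form, and $a_\xi$, $s_\xi$ are
symmetric forms on $\C^{2n}$. The coefficient of $t^k$ in the bracket in
(\ref{R}) involves only the $A^{(l)}$ with $l<k$, so it is constant. For
$\xi\ne0$, the equation $R^t=E_{r^t}$ at order $k$ therefore gives
\begin{equation}\label{mode}
i\,\xi(X)\,a_\xi(Y,Z,T)-i\,\xi(Y)\,a_\xi(X,Z,T)=E_{s_\xi}(X,Y;Z,T).
\end{equation}
For $T=Z$ the left-hand side is the $2$-form $i\,\xi\wedge a_\xi(\cdot,Z,Z)$,
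which has rank at most $2<2n$. By Lemma~\ref{key}, $s_\xi(Z,Z)=0$ for all $Z$.
So $s_\xi=0$, and both sides of (\ref{mode}) vanish.

Choose $X_\xi\in\R^{2n}$ with $\xi(X_\xi)=1$ and Euclidean length $1/|\xi|\le1$.
Then $a_\xi(Y,Z,T)=\xi(Y)\,a_\xi(X_\xi,Z,T)$. As $a_\xi$ is symmetric, we may
apply this to each argument in turn:
\[
a_\xi=c_\xi\;\xi\otimes\xi\otimes\xi,\qquad c_\xi=a_\xi(X_\xi,X_\xi,X_\xi).
\]
The $c_\xi$ decrease rapidly because the $a_\xi$ do. Hence
$U=\sum_{\xi\ne0}i\,c_\xi e^{i\xi(x)}$ is smooth, and $\del^3U=\uA^{(k)}-a_0$.
The right-hand side is real, so we may replace $U$ by its real part.
\end{proof}

\section{The Recurrence}\label{s:recurrence}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\phi_1,\dots,\phi_{k-1}$ have been chosen so that the curve
$(\phi_{k-1}\circ\dots\circ\phi_1)\cdot\n^t$ has constant coefficients in all
orders less than $k$; for $k=1$ there is nothing to choose. This curve is of
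Ricci type, so Lemma~\ref{order} applies to it and provides a function $U$. By
(\ref{action}), $\phi_k=\exp(-t^kX_U)$ makes the coefficient of order $k$
constant and does not alter the earlier ones.

Since $\phi_k\equiv\id$ modulo $t^k$, the products
$\phi_k\circ\dots\circ\phi_1$ stabilise at each order. Their limit $\psi_t$ is
a formal curve of symplectomorphisms, and $\psi_t\cdot\n^t=\n^0+B^t$ is
invariant and of Ricci type.

By (\ref{R}) its curvature is $[B^t(X),B^t(Y)]$, and so its Ricci tensor is
constant too. Regard $B^t$ and this Ricci tensor as tensors on $K^{2n}$, where
$K=\R(\!(t)\!)$. Proposition~\ref{inv} gives $B^t(X)B^t(Y)=0$. Thus
$\psi_t\cdot\n^t$ is flat, and therefore so is $\n^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Apply Theorem~\ref{main} to the Taylor series of the curve at $t=0$. At each
point of the torus, $R^t$ is an analytic function of $t$ with zero Taylor
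series, so it vanishes.
\end{proof}

\section{Equivalence of invariant curves}\label{s:eq}

\begin{proof}[Proof of Theorem~\ref{moduli}]
We have just shown that each class contains a curve $\n^0+A^t$ with $A^t$ as in
the statement. Conversely, every such $A^t$ defines a flat curve, and $\Gamma$
acts on the torus by symplectomorphisms. It remains to show that if $\psi_t$
carries an invariant curve $\n^0+A^t$ to an invariant curve $\n^0+B^t$, then
$A^t$ and $B^t$ lie in one orbit of $\Gamma$.

The leading term of $\psi_t$ is induced by a symplectomorphism preserving
$\n^0$, that is, by an element of $\Gamma$ followed by a translation.
Translations fix invariant curves. After moving $B^t$ by an element of
$\Gamma$, we may therefore assume that $\psi_t\equiv\id$ modulo $t$.

Suppose $\psi_t=\id+t^kX+O(t^{k+1})$ with $k\ge1$. Then $X$ is a derivation,
hence a vector field. By (\ref{action}), $A^t\equiv B^t$ modulo $t^k$, and
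$\del_Y\del_ZX$ is constant for all constant $Y,Z$. Since $X$ is periodic, it
is itself constant. So $\exp(-t^kX)$ fixes invariant curves, and we may replace
$\psi_t$ by $\exp(-t^kX)\circ\psi_t$, which is the identity modulo $t^{k+1}$.
By induction on $k$, $A^t=B^t$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{S} P.~Bieliavsky, M.~Cahen, S.~Gutt, J.~Rawnsley and
L.~Schwachh\"ofer, Symplectic connections, arXiv:math/0511194.

\bibitem{BC} F.~Bourgeois and M.~Cahen, A variational principle for symplectic
connections, \textit{J. Geom. Phys.} \textbf{30} (1999), 233--265.

\bibitem{CGHR1} M.~Cahen, S.~Gutt, J.~Horowitz and J.~Rawnsley, Homogeneous
symplectic manifolds with Ricci-type curvature, \textit{J. Geom. Phys.}
\textbf{38} (2001), 140--151.

\bibitem{CGHR} M.~Cahen, S.~Gutt, J.~Horowitz and J.~Rawnsley, Moduli space of
symplectic connections of Ricci type on $T^{2n}$; a formal approach,
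arXiv:math/0201167.

\bibitem{ES} M.~Eastwood and J.~Slov\'ak, Calculus on symplectic manifolds,
arXiv:1709.03059.

\bibitem{F} D.~J.~F.~Fox, Remarks on symplectic sectional curvature,
arXiv:1610.05898.

\bibitem{V} I.~Vaisman, Symplectic curvature tensors, \textit{Monatsh. Math.}
\textbf{100} (1985), 299--327.

\bibitem{W} A.~Weinstein, Fat bundles and symplectic manifolds,
\textit{Adv. Math.} \textbf{37} (1980), 239--250.

\end{thebibliography}

\end{document}
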